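\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\Syz}{\operatorname{Syz}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[Counting sections of monomial syzygy bundles]
{Counting sections of monomial syzygy bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Brenner's formula for the maximal slope of a
monomial syzygy bundle on $\PP^N$ and of his combinatorial criterion for
(semi)stability. We count the global sections of an arbitrary subsheaf one
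monomial at a time, and we find that its Hilbert function is bounded by that
of a direct sum, of the same rank, of syzygy sheaves of subfamilies. The
argument works over every field and for every finite family of monomials.
\end{abstract}

\maketitle

\noindent
Mathematics Subject Classification (2020): 13D02; 13D40; 14J60.

\section*{Introduction}

Consider the five quadrics $X^2,XY,XZ,Y^2,Z^2 \in K[X,Y,Z]$. Their syzygies
form a vector bundle of rank $4$ and slope $-5/2$ on the projective plane.
Its semistability is a condition on infinitely many subsheaves. A few of
them are in plain view, namely the syzygy sheaves of the subfamilies, and
none of these has slope larger than $-5/2$. By a theorem of H.~Brenner
\cite[Theorem 6.3]{brenner} nothing else has to be checked. He showed, for
monomials $f_i \in K[X_0,\ldots,X_N]$, $i \in I$, of degrees $d_i$ and
without common zero in $\PP^N$, that
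$$
\mu_{\max}(\Syz(f_i, i\in I))
= \max_{J \subseteq I,\ |J|\geq 2} \frac{d_J-\sum_{i\in J}d_i}{|J|-1}\, ,
\eqno{(*)}
$$
where $d_J=\deg \gcd(f_i, i \in J)$. This formula is the main tool in the
constructions of stable syzygy bundles in \cite{costa}, \cite{coanda} and
\cite{macias}.

We know of two proofs. Brenner shows that the maximal destabilizing subsheaf
is toric, produces sections of it by means of Klyachko's classification of
toric bundles \cite{klyachko}, and bounds its degree by the common factor of
certain minors, which he selects with an inductively constructed partition of
$I$. I.~Coand\u{a} \cite[Section 2]{coanda} found a proof without toric
geometry. He represents the determinant of a subsheaf by a Koszul cycle,
deduces from the Pl\"ucker relations that the leading coefficient of this
cycle is decomposable, and then analyses the support of a decomposable cycle.

Both proofs reach the degree of a subsheaf through its determinant. The aim
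of this note is to show that $(*)$ becomes a dimension count if the degree is
read off from the Hilbert polynomial instead. The torus action, the minors,
the Koszul complex and the Pl\"ucker relations are then not needed, and there
is no induction. The count has two steps.

\medskip
1) Leading coefficients.

After multiplying its $i$-th entry by $f_i$, we view a syzygy as a polynomial
with coefficients in $K^I$. The leading coefficients of the sections of a
subsheaf of rank $r$ form a subspace $W \subseteq K^I$ of dimension $r$. The
coefficient of a monomial $u$ involves only those $i$ for which $f_i$ divides
$u$. So we have to bound the intersections of $W$ with coordinate subspaces.

This way of writing syzygies and the use of a monomial order are taken from
Coand\u{a}, who applies them to the determinant. Counting dimensions by
leading terms is the classical method of Macaulay, see
\cite[Chapter 15]{eisenbud}.

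\medskip
2) A partition of the index set.

The bound comes from choosing a basis of $K^I/W$ among the classes of the
standard vectors, and sorting all these classes by their last nonzero
coordinate (Lemma \ref{partition}).

The idea of comparing a subsheaf with the direct sum attached to a partition
is Brenner's, and our partition is a dual form of the one in
\cite[Lemma 6.2]{brenner}. In matroid theory it is known as a standard
coloring, see \cite[Section 3.1]{berczi}.

\medskip
Section \ref{prelim} fixes the notation and recalls how rank and degree
appear in the Hilbert polynomial. Section \ref{main} contains the count
(Proposition \ref{count}), the formula $(*)$ (Theorem \ref{slope}) and the
criterion for semistability and stability (Corollary \ref{criterion}). We
obtain the theorem in the sharper form given by Coand\u{a}
\cite[Theorem 2.1]{coanda}, which keeps track of the rank. No result of
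\cite{brenner} or \cite{coanda} is used. In Section \ref{gieseker} we observe
that the same count decides Gieseker stability, and we return to the five
quadrics.

\section{Slopes and sections of syzygy sheaves}
\label{prelim}

Let $K$ be any field and let $R=K[X_0,\ldots,X_N]$, $N \geq 1$. All sheaves
are coherent sheaves on $\PP^N=\operatorname{Proj} R$. A torsion-free sheaf
$\shS \neq 0$ has the slope $\mu(\shS)=\deg \shS/\rk \shS$, and
$\mu_{\max}(\shS)$ is the largest slope of a nonzero subsheaf. We call $\shS$
semistable (stable) if $\mu(\shF)\leq\mu(\shS)$ (respectively $<$) for all
subsheaves $\shF$ with $0<\rk\shF<\rk\shS$.

For every sheaf $\shF$ we have, as $m \to \infty$, the standard expansion
\begin{equation}
\label{hilbert}
h^0(\shF(m)) = \rk \shF \cdot \binom{m+N}{N}
 + \deg \shF \cdot \frac{m^{N-1}}{(N-1)!} + O(m^{N-2}) \, ,
\end{equation}
see \cite[Section 1.2]{huybrechtslehn}. (It is clear for $\shO(k)$. The
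general case follows from a finite resolution by sums of line bundles, since
rank, degree and Euler characteristic are additive.)

Fix a finite family of monomials $f_i \in R$, $i \in I$, $|I| \geq 2$, of
degrees $d_i$. Common zeros, common factors and repetitions are allowed. For
$\emptyset \neq J \subseteq I$ put
$$
\shS_J = \Syz(f_i, i \in J)
= \ker \Big( \bigoplus_{i \in J} \shO(-d_i)
\xrightarrow{\ (f_i)\ } \shO \Big) \subseteq \shS_I \, .
$$
Let $g=\gcd(f_i, i \in J)$ and $d_J=\deg g$. The monomials $f_i/g$ define a
map $\bigoplus_{i \in J} \shO(-d_i) \to \shO(-d_J)$ with kernel $\shS_J$
which is surjective outside codimension two. Hence
\begin{equation}
\label{degree}
\rk \shS_J=|J|-1 \quad \text{and} \quad
\deg \shS_J = d_J-\sum_{i \in J} d_i \, .
\end{equation}
For $|J|=1$ we have $\shS_J=0$.

We record a section $(s_i)$ of $\shS_I(m)$ as the tuple
$a=(s_if_i) \in (R_m)^I$, and we expand it as
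$$
a=\sum_{\deg u=m} a(u)\, u \, , \qquad a(u) \in K^I ,
$$
where $u$ runs through the monomials. For $A \subseteq I$ let
$K^A \subseteq K^I$ be spanned by the standard vectors $e_i$, $i \in A$, and
put $I(u)=\{i \in I : f_i \text{ divides } u\}$. A monomial divides a
polynomial exactly when it divides each of its terms. Therefore a tuple
$a \in (R_m)^I$ is a section of $\shS_J(m)$ if and only if
\begin{equation}
\label{termwise}
\text{each $a(u)$ lies in $K^{J \cap I(u)}$ and has coordinate sum $0$.}
\end{equation}
This is the only point where it matters that the $f_i$ are monomials. With
the notation $x^+=\max(x,0)$ we get
\begin{equation}
\label{sections}
h^0(\shS_J(m))=\sum_{\deg u=m} \big(|J \cap I(u)|-1\big)^+ \, .
\end{equation}

\section{The maximal slope for a family of monomials}
\label{main}

\begin{lemma}
\label{partition}
Let $W \subseteq K^I$ be a subspace which contains none of the vectors $e_i$.
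Then there is a partition $I=J_1 \uplus \ldots \uplus J_\ell$ into
$\ell=|I|-\dim W$ nonempty blocks such that
$$
\dim (W \cap K^A) \leq \sum_{\lambda=1}^\ell \big(|J_\lambda \cap A|-1\big)^+
\quad \text{for all } A \subseteq I \, .
$$
\end{lemma}

\begin{proof}
The classes $\bar e_i$ are nonzero and span $K^I/W$. Choose a basis
$b_1,\ldots,b_\ell$ among them, and put $i$ into $J_\lambda$ if $b_\lambda$
is the last basis vector which occurs in the expansion of $\bar e_i$. No
block is empty, and classes taken from pairwise different blocks are linearly
independent. So the rank of $K^A \to K^I/W$ is at least the number $t$ of
blocks which meet $A$. Its kernel $W \cap K^A$ therefore has dimension at
most $|A|-t$, which is the stated sum.
\end{proof}

\begin{proposition}
\label{count}
Let $\shF \subseteq \shS_I$ be a subsheaf of rank $r$. Then there is a
partition $I=J_1 \uplus \ldots \uplus J_\ell$ into $\ell=|I|-r$ nonempty
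blocks such that
$$
h^0(\shF(m)) \leq \sum_{\lambda=1}^\ell h^0(\shS_{J_\lambda}(m))
\quad \text{for all } m \in \ZZ \, .
$$
\end{proposition}

\begin{proof}
Order the monomials lexicographically. For a monomial $u$ of degree $m$ let
$F_u$ be the space of those sections of $\shF(m)$ which involve no monomial
larger than $u$, and let
$$
W_u=\{a(u) : a \in F_u\} \subseteq K^I \, .
$$
The $F_u$ filter $H^0(\shF(m))$ with successive quotients $W_u$, so
\begin{equation}
\label{sum}
h^0(\shF(m))=\sum_{\deg u=m} \dim W_u \, .
\end{equation}

Multiplication by a monomial $v$ preserves the order, hence
$W_u \subseteq W_{uv}$. Fix $v$ such that $W=W_v$ has maximal dimension. For
every $u$ the space $W_{uv}$ contains both $W_u$ and $W$, and so
$W_u \subseteq W_{uv}=W$. Now \eqref{sum} gives
$$
\dim W \cdot \dim R_{m-\deg v} \ \leq\ h^0(\shF(m))
\ \leq\ \dim W \cdot \dim R_m \, ,
$$
and letting $m \to \infty$ we see from \eqref{hilbert} that $\dim W=r$.

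By \eqref{termwise} the vectors in $W$ have coordinate sum $0$, so $W$
contains no $e_i$. Take the partition which Lemma \ref{partition} attaches to
$W$. Again by \eqref{termwise} we have $W_u \subseteq W \cap K^{I(u)}$, and
thus
$$
\dim W_u \leq \sum_{\lambda=1}^\ell \big(|J_\lambda \cap I(u)|-1\big)^+ \, .
$$
Sum over all $u$ of degree $m$ and use \eqref{sum} and \eqref{sections}.
\end{proof}

\begin{theorem}[Brenner, Coand\u{a}]
\label{slope}
Let $f_i$, $i \in I$, be a finite family of at least two monomials in
$K[X_0,\ldots,X_N]$, $N \geq 1$, over an arbitrary field $K$. For every
subsheaf $\shF \subseteq \Syz(f_i, i \in I)$ of rank $r \geq 1$ there is a
subset $J \subseteq I$ with $2 \leq |J| \leq r+1$ and
$\mu(\shF) \leq \mu(\Syz(f_i, i \in J))$. In particular,
$$
\mu_{\max}(\Syz(f_i, i\in I))
= \max_{J \subseteq I,\ |J|\geq 2} \frac{d_J-\sum_{i\in J}d_i}{|J|-1} \, .
$$
\end{theorem}

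\begin{proof}
Take the partition of Proposition \ref{count}. The sheaf
$\bigoplus_\lambda \shS_{J_\lambda}$ has rank
$\sum_\lambda (|J_\lambda|-1)=|I|-\ell=r$. So if we insert \eqref{hilbert}
into the inequality of the proposition, the first terms cancel and the second
terms give $\deg \shF \leq \sum_\lambda \deg \shS_{J_\lambda}$. This means
that
$$
\mu(\shF) \leq \sum_{|J_\lambda| \geq 2}
\frac{|J_\lambda|-1}{r} \, \mu(\shS_{J_\lambda}) \, .
$$
The weights on the right are positive and add up to $1$, so one of these
blocks can serve as $J$. The formula for $\mu_{\max}$ follows from
\eqref{degree}, since the $\shS_J$ are themselves subsheaves of $\shS_I$.
\end{proof}

The bound on $|J|$ lets us treat stability together with semistability. For
monomials without common zero we have $d_I=0$, and the next statement gives
\cite[Corollary 6.4]{brenner}.

\begin{corollary}
\label{criterion}
The sheaf $\Syz(f_i, i \in I)$ is semistable if and only if
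$$
\frac{d_J-\sum_{i\in J}d_i}{|J|-1} \leq \frac{d_I-\sum_{i\in I}d_i}{|I|-1}
$$
for all $J \subsetneq I$ with $|J| \geq 2$. It is stable if and only if all
these inequalities are strict.
\end{corollary}

\begin{proof}
The inequalities compare $\mu(\shS_J)$ with $\mu(\shS_I)$, so they are
necessary. Conversely, if $0<\rk \shF<|I|-1$, then the subset $J$ in Theorem
\ref{slope} is a proper subset of $I$.
\end{proof}

\section{Gieseker stability and an example}
\label{gieseker}

So far we have used only two coefficients of the Hilbert polynomial. For a
torsion-free sheaf $\shF \neq 0$ let $p(\shF)$ be its Hilbert polynomial
divided by its rank, and order polynomials by their values at $m \gg 0$.
Gieseker (semi)stability is obtained by replacing $\mu$ with $p$ in the
definition of Section \ref{prelim}.

\begin{corollary}
\label{giesekercriterion}
The syzygy sheaf $\shS_I$ of a family of monomials is Gieseker semistable if
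and only if $p(\shS_J) \leq p(\shS_I)$ for all $J \subsetneq I$ with
$|J| \geq 2$. It is Gieseker stable if and only if all these inequalities are
strict.
\end{corollary}

\begin{proof}
Necessity is clear. Let $\shF \subseteq \shS_I$ have rank $r$ with
$0<r<|I|-1$. Proposition \ref{count} gives
$p(\shF) \leq \sum_{|J_\lambda| \geq 2}
\frac{|J_\lambda|-1}{r}\, p(\shS_{J_\lambda})$.
Hence $p(\shF) \leq p(\shS_J)$ for a block $J$ with
$2 \leq |J| \leq r+1<|I|$.
\end{proof}

\begin{example}
Let $\shS=\Syz(X^2,XY,XZ,Y^2,Z^2)$ on $\PP^2$, so that $\mu(\shS)=-5/2$.
Subfamilies with two, three and four members give slopes at most $-3$, $-5/2$
and $-8/3$ respectively, and the value $-5/2$ is attained by
$\shS'=\Syz(X^2,XY,XZ)$. By Corollary \ref{criterion} the bundle $\shS$ is
semistable but not stable; this is the exceptional case in \cite{macias}. The
Hilbert polynomials of $\shS$ and $\shS'$ are
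$$
5\binom{m}{2}-\binom{m+2}{2}=2m^2-4m-1
\quad \text{and} \quad
3\binom{m}{2}-\binom{m+1}{2}=m^2-2m \, .
$$
Thus $p(\shS')=p(\shS)+\frac14$, and $\shS$ is not Gieseker semistable.
\end{example}

\end{document}
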